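\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{Double point manifolds as obstructions to embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every power of two $n\geq 8$ we construct a closed parallelizable $n$--manifold which has no topological embedding in $\R^{3n/2-2}$. We also show that, inside the metastable range, embedding a closed $n$--manifold can require about $n/8$ more dimensions than immersing it.

The obstruction is a characteristic number of the double point manifold of an immersion, which the Wu relations force to be independent of the immersion. To make it non-zero we compare a manifold with a double cover of itself, and use a periodicity in the quadratic construction on the mod~2 Eilenberg--MacLane spectrum.
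\end{abstract}

\section{Introduction}

Let $M^n$ be a closed smooth manifold. By Hirsch's theorem \cite{hir}, whether $M$ immerses in $\R^m$, for $m>n$, depends only on its stable normal bundle. To embed $M$ one must also dispose of the double points. Haefliger \cite{hae} showed that this is a problem in homotopy theory when $2m\geq 3(n+1)$, the \emph{metastable range}. The classical obstructions to embedding are characteristic classes of the stable normal bundle, and these obstructions vanish for $\R^{m+1}$ as soon as $M$ immerses in $\R^m$. So we may ask how many extra dimensions the double points can really cost.

The cleanest test is given by parallelizable manifolds, all of which immerse in $\R^{n+1}$. A conjecture usually attributed to Hirsch predicts that they embed in about $3n/2$ dimensions, and De~Sapio \cite{des} proved this for sufficiently highly connected manifolds. Our first result is that so many dimensions can be needed, even for a topological embedding.

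\begin{theorem}\label{A}
If $n\geq 8$ is a power of $2$, there is a closed parallelizable $(n/4)$--connected $n$--manifold with no topological embedding in $\R^{3n/2-2}$.
\end{theorem}

By De~Sapio's theorem these manifolds embed in $\R^{3n/2+1}$, so the bound is within two dimensions of the best possible for them.

Theorem~\ref{A} stops just short of the metastable range, and one might hope that within that range a bounded number of extra dimensions always turns an immersion into an embedding. Our second result shows that this is false.

\begin{theorem}\label{B}
Let $2\leq r\leq t$ be powers of $2$ and put $n=8r+2t+2$. There is a closed connected $n$--manifold which immerses in $\R^{2n-8r-4}$ but has no topological embedding in $\R^{2n-6r-6}$.
\end{theorem}

For $t=4r$ this is a manifold of dimension $16r+2$ which immerses in $\R^{24r}$ and does not embed in $\R^{26r-2}$. Thus it immerses throughout the metastable range, but needs about $13n/8$ dimensions to embed.

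Our starting point is the work of Asadi-Golmankhaneh and Eccles \cite{ae}. They showed that, in certain dimensions, the parity of the Euler characteristic of the double point surface depends on the immersed manifold alone. Any number with this property obstructs embedding. In their case it is zero or a Stiefel--Whitney number of $M$. We use numbers which also involve a cohomology class of $M$, and these can be non-zero when $M$ is parallelizable.

In Section~2 we define these numbers and establish the two formulae used for both theorems. Section~3 constructs the manifolds on which the examples are based. Theorem~\ref{A} is proved in Section~4 and Theorem~\ref{B} in Section~5. Section~6 discusses earlier work and what is left open.

\section{A characteristic number of the double point manifold}

Homology and cohomology have $\Z/2$ coefficients, $\mathcal A$ is the Steenrod algebra, and $e(\xi)$ is the top Stiefel--Whitney class of a vector bundle $\xi$.

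Let $\pi\colon\tilde V\to V$ be a double cover with involution $T$. We always write $\lambda$ for the associated line bundle, $a$ for $w_1(\lambda)$, and $\pi_!$ for the transfer in cohomology. A vector bundle $\eta$ over $\tilde V$ has a direct image $\pi_*\eta$, with fibre $\eta_x\oplus\eta_{Tx}$ at $\pi(x)$. It satisfies $\pi_*\eta\otimes\lambda\cong\pi_*\eta$.

For a space $X$ put $E_2X=(X\times X)\times_{\Z/2}S^\infty$. A class $y\in H^qX$ has an external Steenrod square in $H^{2q}E_2X$ (see \cite{se}). For $y\in H^q\tilde V$, let
\[P(y)\in H^{2q}V\]
be the pull-back of this square under the map $V\to E_2\tilde V$ induced by $x\mapsto(x,Tx)$. We use the standard properties
\begin{equation}\label{P}
P(yy')=P(y)P(y'),\qquad P(e(\eta))=e(\pi_*\eta),\qquad P(\pi^*v)=\St(v),
\end{equation}
where
\[\St(v)=\sum_i a^{|v|-i}\,\Sq^iv .\]

Now fix $q$ with $0<2q<n$ and put $m=2n-2q$. Call an immersion $f\colon M^n\looparrowright\R^m$ \emph{self-transverse} if any two sheets meet transversely; this holds after a small perturbation. Then
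\[\tilde\Delta(f)=\{\,(x,x')\mid x\neq x',\ f(x)=f(x')\,\}\]
double covers a closed $2q$--manifold $\Delta(f)$, the \emph{double point manifold}. For $y\in H^qM$ define
\[\delta(f,y)=\langle P(p_1^*y),[\Delta(f)]\rangle\in\Z/2,\]
where $p_1(x,x')=x$.

We say that $y$ is \emph{rigid} if
\[\langle\St(g^*y),[\Sigma]\rangle=0\]
whenever $\Sigma$ is a closed $2q$--manifold with a line bundle $\lambda$ and a map $g\colon\Sigma\to M$ such that the stable normal bundle of $\Sigma$ is
\begin{equation}\label{nu}
m\lambda-g^*TM-g^*TM\otimes\lambda .
\end{equation}

\begin{proposition}\label{rigid}
If $y$ is rigid, then $\delta(f,y)$ is the same for all self-transverse immersions $f\colon M\looparrowright\R^m$. It is zero if $M$ has a topological embedding in $\R^m$.
\end{proposition}

\begin{proof}
Remove from $M\times M$ a small invariant open tubular neighbourhood of the diagonal, and let $W$ be the quotient by the interchange of factors. The formula $f(x)-f(x')$ defines a section of $m\lambda$ over $W$. It is non-zero on $\partial W$ and has transverse zero set $\Delta(f)$. A topological embedding gives in the same way a nowhere zero section, which we may smooth.

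Take two such sections, with zero sets $\Delta_0$ and $\Delta_1$, and join them by a generic homotopy. Its zero set is a compact submanifold of $W\times[0,1]$ with boundary $\Delta_0\sqcup\Delta_1\sqcup\Sigma$, where $\Sigma\subset\partial W\times(0,1)$ is closed and has normal bundle $m\lambda$.

Now $\partial W$ is the projective bundle of $TM$, with projection $g$ say, and $\lambda$ is its tautological line bundle. Its stable tangent bundle is $g^*TM\oplus(g^*TM\otimes\lambda)$, so $\Sigma$ satisfies (\ref{nu}). By (\ref{P}), the class $P(p_1^*y)\in H^{2q}W$ restricts to $\St(g^*y)$ on $\partial W$. It therefore vanishes on $[\Sigma]$, and takes the same value on $[\Delta_0]$ and $[\Delta_1]$.
\end{proof}

The next formula is our means of showing that $\delta$ is non-zero.

\begin{proposition}\label{cover}
Let $f\colon V^n\looparrowright\R^m$ be a self-transverse immersion of a closed manifold, with normal bundle $\nu$, and let $\pi\colon\tilde V\to V$ be a double cover. There is a self-transverse immersion $\tilde f\colon\tilde V\looparrowright\R^m$ such that, for $y\in H^q\tilde V$,
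\[\delta(\tilde f,y)+\delta(f,\pi_!y)=\langle e(\nu\otimes\lambda)P(y),[V]\rangle .\]
\end{proposition}

\begin{proof}
Choose a section of $\nu\otimes\lambda$ transverse to zero. Regard it as a normal vector field $s$ along $f\pi$ with $s(Tx)=-s(x)$, and put $\tilde f=f\pi+\epsilon s$ for small $\epsilon>0$. The double points $\{x,x'\}$ of $\tilde f$ are of two kinds.

If $\pi(x)$ and $\pi(x')$ are close, then the tubular neighbourhood theorem forces $x'=Tx$ and $s(x)=0$. The two sheets are locally the graphs of $\pm\epsilon s$, so they meet transversely. These double points form a copy of the zero set of the section, and contribute $\langle e(\nu\otimes\lambda)P(y),[V]\rangle$ to $\delta(\tilde f,y)$.

The remaining double points form a small transverse perturbation of the manifold of pairs $\{x,x'\}$ with $\{\pi(x),\pi(x')\}\in\Delta(f)$. This is the four-fold cover of $\Delta(f)$ pulled back from $E_2\pi\colon E_2\tilde V\to E_2V$. The transfer of $E_2\pi$ takes the external square of $y$ to that of $\pi_!y$, since on cochains it takes $c\otimes c$ to $\pi_!c\otimes\pi_!c$. Hence these double points contribute $\delta(f,\pi_!y)$.
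\end{proof}

Thus, if $y$ and $\pi_!y$ are rigid and the right-hand side is $1$, then at least one of $V$ and $\tilde V$ does not embed in $\R^m$.

\section{Construction of the double covers}

Both theorems rest on the following existence result.

\begin{proposition}\label{exist}
Let $r\geq2$ be a power of $2$ and let $j$ be a multiple of $2r$. There are a closed manifold $V^{4r}$, a double cover $\tilde V\to V$ and a class $y\in H^{r+1}\tilde V$ such that the stable normal bundle of $V$ is $j\lambda$ and
\[\langle a^{2r-2}P(y),[V]\rangle=1 .\]
\end{proposition}

We begin with an explicit manifold of smaller dimension.

\begin{lemma}\label{Z}
Let $r\geq 2$ be a power of $2$. There are a closed manifold $Z^{2r-2}$, a double cover $\pi\colon\tilde Z\to Z$ and a virtual bundle $\eta$ of rank $1-r$ over $\tilde Z$ such that
\begin{enumerate}
\item[\rm(a)] $-TZ=\pi_*\eta$ as virtual bundles;
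\item[\rm(b)] $\langle a^{2r-2},[Z]\rangle=1$;
\item[\rm(c)] $\eta$ has the same Stiefel--Whitney classes as a vector bundle of rank $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the Grassmannian of $2$--planes in $\R^{r+1}$, with tautological bundle $\gamma$, and put $w=w_1(\gamma)$. Let $F$ be the manifold of unordered pairs of orthogonal lines in $\R^{r+1}$. It is double covered by the manifold of ordered pairs, and $\gamma=\pi_*L$ over $F$, where $L$ is the first line.

The projection $F\to G$ is a circle bundle with vertical tangent bundle $\Lambda^2\gamma$, and $TG=(r+1)\gamma-\gamma\otimes\gamma$. Let $Z\subset F$ be the zero set of a transverse section of $\Lambda^2\gamma$. Then $TZ=(r+1)\gamma-\gamma\otimes\gamma$, so (a) holds with
\[\eta=L\otimes\pi^*\gamma-(r+1)L .\]
Since $\eta+2rL$ is a vector bundle of rank $r+1$, and $w_1(L)^{2r}=0$ for dimensional reasons, (c) holds.

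A pair of orthogonal lines in a plane is the pair of eigenspaces of a non-zero traceless symmetric endomorphism, unique up to a scalar. So $F$ is the projective bundle of the bundle of traceless symmetric endomorphisms of $\gamma$, with tautological line bundle $\lambda$. By the splitting principle that bundle has total Stiefel--Whitney class $1+w$. Hence $a^2=wa$ in $H^*F$, and
\[\langle a^{2r-2},[Z]\rangle=\langle a^{2r-2}w,[F]\rangle=\langle w^{2r-2},[G]\rangle .\]
By Pieri's formula the last number is the reduction of the Catalan number $\frac1r\binom{2r-2}{r-1}$, which is odd because $r$ is a power of $2$.
\end{proof}

For a spectrum $Y$, the interchange of factors makes $Y\wedge Y$ the fibre of a bundle of spectra $Y^{(2)}$ over $\R P^\infty$. Given a bundle of spectra $\mathcal E$ over a space $X$, we write $\mathcal E_*(X)$ and $\mathcal E^*(X)$ for the twisted homology and cohomology groups. If $X$ is a closed manifold, Poincar\'e duality takes the form
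\[\mathcal E_0(X)\cong(\mathcal E\wedge S^{TX})^0(X)\]
(see \cite{ms}). Let $H$ be the mod~2 Eilenberg--MacLane spectrum. Then $H^{(2)}$ is a bundle of ring spectra, and $(\Sigma^pH)^{(2)}=H^{(2)}\wedge S^{p+p\lambda}$.

Classify the double cover of Lemma~\ref{Z} by a map $Z\to\R P^{2r-2}$. The smash square of the Thom class of $\eta$ is a fibrewise map $S^{\pi_*\eta}\to(\Sigma^{1-r}H)^{(2)}$. By (a), the Pontrjagin--Thom construction therefore gives a class
\[\zeta_r\in(\Sigma^{1-r}H)^{(2)}_0(\R P^{2r-2}).\]

\begin{lemma}\label{period}
If $r\geq2$ is a power of $2$ and $i$ is a multiple of $r$, there is an equivalence $H^{(2)}\simeq H^{(2)}\wedge S^{i\lambda-i}$ over $\R P^{2r-2}$ which is homotopic to the identity on a fibre.
\end{lemma}

\begin{proof}
The tangent bundle of $\R P^{2r-2}$ is $(2r-1)\lambda-1$, and
\[(1-r)(1+\lambda)+(2r-1)\lambda-1=r\lambda-r .\]
So the Poincar\'e dual of $\zeta_r$ is a section of $H^{(2)}\wedge S^{r\lambda-r}$. Its value at a point, in $\pi_0(H\wedge H)=\Z/2$, is the mod~2 degree of $Z\to\R P^{2r-2}$. This is $1$ by Lemma~\ref{Z}(b). Multiplication by the section is the required equivalence for $i=r$. The other cases follow by iterating it or its inverse.
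\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Put $q=r+1$, and write
\[D(Y)=(Y\wedge Y\wedge S^{j\lambda-j})_{h\Z/2}\]
for the quadratic construction twisted by $j\lambda$. We have
\[q(1+\lambda)+j(\lambda-1)=(1-r)(1+\lambda)+(2r+j)(\lambda-1)+4r .\]
Push $\zeta_r$ into $\R P^{4r-2}$ and apply Lemma~\ref{period} with $2r$ in place of $r$. This gives a class
\[u\in\pi_{4r}D(\Sigma^qH).\]
Since the equivalence is the identity on a fibre, $u$ inherits two properties from $\zeta_r$. First, by Lemma~\ref{Z}(b), the product of $a^{2r-2}$ with the external square of the fundamental class is non-zero on $u$. Second, the transfer
\[\mathrm{tr}(u)\in\pi_{4r}(\Sigma^qH\wedge\Sigma^qH)=H_{2r-2}(H)\]
equals that of $\zeta_r$; here we use that the cover $S^{4r-2}$ is $(2r-2)$--connected. Thus, for $\theta\in\mathcal A$ of degree $2r-2$,
\begin{equation}\label{tr}
\langle\theta,\mathrm{tr}(u)\rangle=\langle c_\theta,[\tilde Z]\rangle,
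\end{equation}
where $\theta U=c_\theta U$ and $U$ is the Thom class of $\eta$.

Let $K$ be the suspension spectrum of the space $K(\Z/2,q)$. We claim that $u$ lifts to $\pi_{4r}D(K)$. Form the cofibre sequence
\[Y\longrightarrow K\longrightarrow\Sigma^qH\stackrel{\partial}{\longrightarrow}\Sigma Y .\]
By the Freudenthal theorem, $Y$ is $(2q-1)$--connected. Filtering $K\wedge K$ by the number of factors lying in $Y$ gives a cofibre sequence
\[D(K)/D(Y)\longrightarrow D(\Sigma^qH)\longrightarrow\Sigma Y\wedge\Sigma^qH,\]
in which the second map is the transfer followed by $\partial\wedge1$. So $u$ lifts to $D(K)/D(Y)$ if $\mathrm{tr}(u)$ lies in the image of $H_*K\to H_*\Sigma^qH$. Equivalently, $\mathrm{tr}(u)$ must vanish on every operation $\theta$ which kills the fundamental class of $K(\Z/2,q)$.

Such an operation kills the Thom class of every vector bundle of rank $q$. Since $c_\theta$ is a universal polynomial in Stiefel--Whitney classes, Lemma~\ref{Z}(c) gives $c_\theta=0$. By (\ref{tr}), the lift to $D(K)/D(Y)$ exists. As $D(Y)$ is $(4r+3)$--connected, it lifts further to $D(K)$, which proves the claim.

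Finally, $D(K)$ is a retract of the Thom spectrum of $j\lambda-j$ over $E_2K(\Z/2,q)$, compatibly with the external square of the fundamental class. By the Pontrjagin--Thom theorem the lift is represented by a map $V^{4r}\to E_2K(\Z/2,q)$, where $V$ has stable normal bundle $j\lambda$. This map determines a double cover $\tilde V$ and a class $y\in H^q\tilde V$. The first property of $u$ says that $\langle a^{2r-2}P(y),[V]\rangle=1$.
\end{proof}

It remains to find conditions under which a class is rigid. In both cases we use the Wu relations in the following form: on the Thom spectrum of the stable normal bundle of a closed manifold, the fundamental class vanishes on the image of $\Sq^i$ for every $i>0$.

\section{Case 1: parallelizable manifolds}

\begin{lemma}\label{wu1}
If $M^n$ is stably parallelizable and $\binom{n+1}{q}$ is even, then every class $y\in H^qM$ is rigid.
\end{lemma}

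\begin{proof}
Let $\Sigma$ satisfy (\ref{nu}), so that its stable normal bundle is $(n-2q)\lambda$, with Thom class $U$ say. For $0\leq l\leq q$ put
\[b_l=\langle a^{q-l}\,\Sq^lg^*y,[\Sigma]\rangle .\]
Applying the Wu relation to $\Sq^i(Ua^{q-i}g^*y)$ gives
\[\sum_{l=0}^{i}\binom{n-q-i}{i-l}b_l=0\qquad(1\leq i\leq q).\]
These equations determine all the $b_l$ from $b_0$. They are satisfied by $b_l=\binom{-(n-q+1)}{l}b_0$, because Vandermonde's identity then turns the left-hand side into $\binom{-i-1}{i}b_0=\binom{2i}{i}b_0=0$. Hence
\[\langle\St(g^*y),[\Sigma]\rangle=\sum_{l=0}^qb_l=\sum_{l=0}^q\binom{n-q+l}{l}b_0=\binom{n+1}{q}b_0=0 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $n=4r$ and $q=r+1$, so that $m=2n-2q=3n/2-2$. Take $V$ and $y$ from Proposition~\ref{exist} with $j=0$. Both $V$ and $\tilde V$ are stably parallelizable.

By Hirsch's theorem there is a self-transverse immersion $f\colon V\looparrowright\R^m$ with trivial normal bundle $\nu$, of rank $2r-2$. Then $e(\nu\otimes\lambda)=a^{2r-2}$, and Proposition~\ref{cover} gives
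\[\delta(\tilde f,y)+\delta(f,\pi_!y)=1 .\]
So we have a stably parallelizable manifold $M$, either $\tilde V$ or $V$, with a class of degree $q$ for which $\delta=1$.

By Lucas's theorem $\binom{4r+1}{r+1}$ is even. Hence, by Lemma~\ref{wu1} and Proposition~\ref{rigid}, on stably parallelizable $n$--manifolds $\delta$ is independent of the immersion and obstructs topological embedding in $\R^m$. It is also invariant under framed bordism over $K(\Z/2,q)$. Indeed, a framed bordism immerses in $\R^m\times[0,1]$, and its double point manifold is a bordism between the double point manifolds of the two ends.

Since $K(\Z/2,q)$ is $r$--connected, framed surgery below the middle dimension makes $M$ an $r$--connected manifold without changing $\delta$. Its Euler characteristic is even, because $w_n(M)=0$. Connected sums with copies of $S^{2r}\times S^{2r}$ or $S^{2r-1}\times S^{2r+1}$ make it zero, and preserve both the connectivity and the bordism class. A connected stably parallelizable manifold of even dimension with zero Euler characteristic is parallelizable \cite{bk}.
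\end{proof}

\section{Case 2: the metastable range}

Here the tangent bundle is not trivial, and we put a condition on the class $y$ in its place.

\begin{lemma}\label{wu2}
Let $r$ be a power of $2$. Suppose that $n-q+1$ is an odd multiple of $r$ and that $c\geq2r-1$. Let $y\in H^qM$ be such that every homogeneous $v\in\mathcal Ay$ satisfies $\Sq^iv=0$ for $i>|v|-c$. Then $y$ is rigid.
\end{lemma}

\begin{proof}
Let $\Sigma$ satisfy (\ref{nu}), and write $y$ for $g^*y$. Choose a bundle $\xi$ over $\Sigma$, of rank $h$ and with Thom class $U$, such that $\xi\oplus g^*TM$ is trivial. For this proof let $a$ denote the generator of $H^*\R P^\infty$, so that $\St$ takes values in polynomials in $a$. Put $s=m-n-h$ and
\[\mathcal T=a^{s}\,\St(U)\cdot H^*\Sigma[a]\ \subset\ U\cdot H^*\Sigma[a^{\pm1}].\]
Since $\St(U)=U\,e(\xi\otimes\lambda)$, the $\mathcal A$--module $\mathcal T$ is the cohomology of the Thom spectrum of $\xi+\xi\otimes\lambda+s\lambda$ over $\Sigma\times\R P^\infty$. This bundle pulls back to the stable normal bundle (\ref{nu}) along the graph of the map classifying $\lambda$. So evaluation on $[\Sigma]$ gives a functional $\phi$ on $\mathcal T$ which vanishes on the image of each $\Sq^i$ with $i>0$.

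By hypothesis $a^c$ divides $\St(v)$ for $v\in\mathcal Ay$. By the Cartan formula and the multiplicativity of $\St$, it follows that
\begin{equation}\label{in}
a^{s-c}\,\St(\theta(Uy))\in\mathcal T\qquad(\theta\in\mathcal A).
\end{equation}
For $\theta$ of degree $d$ with $2d\leq c$ we may therefore define
\[b(\theta)=\phi\bigl(a^{s-2d}\,\St(\theta(Uy))\bigr).\]
We have to prove that $b(1)=0$.

We show more generally that $b(\theta)=0$ whenever $n-q+1-d$ is an odd multiple of a power of two $\rho$ with $2d+2\rho-1\leq c$. The proof is by induction on $\rho$. We use the identity
\[\Sq(\St\,v)=\sum_l(1+a)^{|v|-l}\,\St(\Sq^lv)\]
for the total square. It holds for one-dimensional classes by inspection, hence for their products, and hence universally.

Take $v=\theta(Uy)$. By (\ref{in}), $a^{s-2d-\rho}\,\St(v)$ lies in $\mathcal T$. Apply $\Sq^\rho$ and then $\phi$. Since $s-2d+|v|=n-q-d$, we obtain
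\[\sum_{0\leq l\leq\rho/2}\binom{n-q-d-\rho-l}{\rho-2l}\,b(\Sq^l\theta)=0 .\]
Now $n-q-d-\rho\equiv-1\bmod 2\rho$, so the coefficient is congruent to $\binom{-1-l}{\rho-2l}\equiv\binom{\rho-l}{l}$ modulo $2$. For $0<l<\rho$ the numbers $l$ and $\rho-l$ have exactly one non-zero binary digit in common. So the coefficient is odd exactly when $l$ is zero or a power of $2$, and
\[b(\theta)=\sum_{l=2^i<\rho}b(\Sq^l\theta).\]
For each term, $n-q+1-(d+l)$ is an odd multiple of $l$, and
\[2(d+l)+2l-1\leq2d+2\rho-1\leq c .\]
Every term thus vanishes by induction, the sum being empty when $\rho=1$. Taking $\theta=1$ and $\rho=r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $Q=S^{2r+1}\times\R P^t$, with cohomology generators $z$ and $x$ of degrees $2r+1$ and $1$. Let $\mu$ be the pull-back to $Q$ of the normal bundle of an immersion $\R P^t\looparrowright\R^{2t-1}$, which exists by Whitney's theorem. Then $TQ\oplus\mu$ is stably trivial of rank
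\[j=2r+2t,\]
and $e(\mu)=x^{t-1}$ because $t$ is a power of $2$.

Take $V$ and $y$ from Proposition~\ref{exist} for this value of $j$. Let $X$ be the quotient of $\tilde X=\tilde V\times Q\times Q$ by the involution which acts by $T$ on $\tilde V$ and interchanges the copies of $Q$. Its dimension is $4r+2(2r+1+t)=n$. Pull $TQ$, $\mu$, $z$ and $x$ back to $\tilde X$ from the first copy of $Q$.

We have $TX=TV\oplus\pi_*TQ$, and $\pi_*(TQ\oplus\mu)$ is stably $j\lambda$. Hence $TX\oplus\pi_*\mu$ is stably trivial. By Hirsch's theorem, $X$ immerses with normal bundle $\pi_*\mu$ in Euclidean space of dimension
\[n+2t-2=2n-8r-4,\]
and so $\tilde X$ immerses there too.

Put $y'=yxz\in H^q\tilde X$, where $q=3r+3$. Then $m=2n-2q=2n-6r-6$. Adding $2r-2$ dimensions and perturbing, we obtain a self-transverse immersion $f\colon X\looparrowright\R^m$ with normal bundle $\nu=\pi_*\mu\oplus\R^{2r-2}$. By (\ref{P}),
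\[e(\nu\otimes\lambda)P(y')=a^{2r-2}P(x^{t-1})P(yxz)=a^{2r-2}P(y)\cdot P(x^tz).\]
The last factor restricts to the top class on each fibre $Q\times Q$ of $X\to V$. So this class takes the value $\langle a^{2r-2}P(y),[V]\rangle=1$ on $[X]$, and Proposition~\ref{cover} gives
\[\delta(\tilde f,y')+\delta(f,\pi_!y')=1 .\]

We check the hypotheses of Lemma~\ref{wu2} with $c=2r+1$. The number $n-q+1=5r+2t$ is an odd multiple of $r$. Since $z$ comes from a sphere, $\theta y'=z\cdot\theta(yx)$ for all $\theta\in\mathcal A$, and so $y'$ satisfies the condition on Steenrod squares. So does $\pi_!y'$, because the transfer commutes with Steenrod operations.

Both classes are therefore rigid, and the same holds on each component. Some component of $X$ or of $\tilde X$ has $\delta=1$. By Proposition~\ref{rigid} it has no topological embedding in $\R^{2n-6r-6}$.
\end{proof}

\section{Comparison with earlier results}

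The oldest result in the direction of Theorem~\ref{A} is Hantzsche's theorem \cite{han} that the parallelizable manifold $\R P^3$ does not embed in $\R^4$. Hsiang and Szczarba \cite{hs} found parallelizable sphere bundles over spheres which need arbitrarily large codimension. Hsiang, Levine and Szczarba \cite{hls} showed that an exotic sphere can need a large codimension for a smooth embedding, although topologically it embeds in codimension one. I know of no published examples reaching $3n/2-O(1)$ for topological embeddings, and of none with an unbounded gap between immersion and embedding inside the metastable range. See \cite{sko} for a survey of the embedding problem.

In the positive direction, De~Sapio's theorem (\cite{des}; see also \cite{con}) embeds a closed $c$--connected stably parallelizable $n$--manifold in $\R^{2n-2c-1}$, provided that $n\geq5$, $n\not\equiv6\bmod8$ and $c<[n/4]$. With $c=n/4-1$ it shows that the least embedding dimension of each manifold in Theorem~\ref{A} is $3n/2-1$, $3n/2$ or $3n/2+1$.

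Several of our tools have precedents. The deleted product argument in Proposition~\ref{rigid} refines the one which gives the Stiefel--Whitney obstructions to topological embedding (see \cite{cra}). Double point manifolds represent James--Hopf invariants \cite{ks}, and in these terms Proposition~\ref{cover} is a version of the calculation of the James--Hopf invariant of a transfer which underlies the Kahn--Priddy theorem \cite{kp}. The Grassmannian in Lemma~\ref{Z} is the quotient by conjugation of a complex quadric without real points. Wu relations for such quotients, related to those in Lemma~\ref{wu2}, were studied by Benoist and Wittenberg \cite{bw}. Lemma~\ref{period} concerns the Tate spectral sequence of $H\wedge H$, which was investigated by Meier, Shi and Zeng \cite{msz}.

Both theorems are lower bounds, and two questions are not settled here. The first is whether every closed stably parallelizable $n$--manifold embeds in $\R^m$ when $2m\geq3(n+1)$. Theorem~\ref{A} shows that such a theorem would be optimal up to an additive constant. The second is to find the supremum of the ratios $\kappa$ for which, in the metastable range, an immersion in $\R^{2n-d}$ guarantees an embedding in $\R^{2n-\kappa d+O(1)}$. Theorem~\ref{B} shows that it is at most $3/4$.

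\begin{thebibliography}{99}

\bibitem{ae} M A Asadi-Golmankhaneh, P J Eccles, \emph{Double point self-intersection surfaces of immersions}, Geom. Topol. 4 (2000) 149--170.

\bibitem{bw} O Benoist, O Wittenberg, \emph{The Wu relations in real algebraic geometry}, preprint.

\bibitem{bk} G E Bredon, A Kosinski, \emph{Vector fields on $\pi$--manifolds}, Ann. of Math. 84 (1966) 85--90.

\bibitem{con} F Connolly, \emph{Re: embedding question}, posting of 18 January 2001, \texttt{www.lehigh.edu/\~{}dmd1/fc118}.

\bibitem{cra} M C Crabb, \emph{New perspectives on a classical embedding theorem}, arXiv:2504.01436.

\bibitem{des} R De Sapio, \emph{Embedding $\pi$--manifolds}, Ann. of Math. 82 (1965) 213--224.

\bibitem{hae} A Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. 37 (1962/63) 155--176.

\bibitem{han} W Hantzsche, \emph{Einlagerung von Mannigfaltigkeiten in euklidische R\"aume}, Math. Z. 43 (1938) 38--58.

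\bibitem{hir} M W Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959) 242--276.

\bibitem{hls} W C Hsiang, J Levine, R H Szczarba, \emph{On the normal bundle of a homotopy sphere embedded in Euclidean space}, Topology 3 (1965) 173--181.

\bibitem{hs} W C Hsiang, R H Szczarba, \emph{On the embeddability and nonembeddability of certain parallelizable manifolds}, Bull. Amer. Math. Soc. 69 (1963) 534--536.

\bibitem{kp} D S Kahn, S B Priddy, \emph{The transfer and stable homotopy theory}, Math. Proc. Cambridge Philos. Soc. 83 (1978) 103--111.

\bibitem{ks} U Koschorke, B Sanderson, \emph{Self-intersections and higher Hopf invariants}, Topology 17 (1978) 283--290.

\bibitem{ms} J P May, J Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc. (2006).

\bibitem{msz} L Meier, X D Shi, M Zeng, \emph{The localized slice spectral sequence, norms of Real bordism, and the Segal conjecture}, Adv. Math. 412 (2023) 108804.

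\bibitem{sko} A Skopenkov, \emph{Embedding and knotting of manifolds in Euclidean spaces}, arXiv:math/0604045.

\bibitem{se} N E Steenrod, D B A Epstein, \emph{Cohomology operations}, Ann. of Math. Studies 50, Princeton University Press (1962).

\end{thebibliography}

\end{document}
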